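\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Entire solutions to $\sigma_k$ equations]{A short proof of Warren's theorem on entire solutions to $\sigma_k$ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warren showed that $\sigma_k(D^2u)=1$ has non-polynomial elliptic solutions on $\R^n$ when $n\geq 2k-1$. We prove this by cancelling the principal minors of the Hessian in pairs and checking ellipticity at one point.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Warren \cite{W}.

\begin{theorem}\label{thm}
Let $k\geq1$ and $n\geq2$ satisfy $n\geq 2k-1$. Then
\begin{equation}\label{main}
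\sigma_k(D^2u)=1
\end{equation}
has a smooth elliptic solution on $\R^n$ that is not a polynomial.
\end{theorem}

\begin{corollary}\label{cor}
The equation $\sigma_2(D^2u)=1$ has a non-polynomial elliptic entire solution in every dimension $n\geq3$.
\end{corollary}

The condition $n\geq 2$ only removes the case $n=k=1$, where the equation is $u''=1$ and the conclusion fails. As in \cite{W}, a solution is \emph{elliptic} if its Hessian lies everywhere in $\Gamma_k^+$, the connected component of $\{\sigma_k>0\}$, in the space of symmetric $n\times n$ matrices, that contains the positive definite matrices. This is the usual cone on which $\sigma_1,\dots,\sigma_k$ are all positive, but we need only the definition.

Theorem \ref{thm} stands against a number of Bernstein theorems. Convex entire solutions of (\ref{main}) are quadratic for $k=n$, by J\"orgens \cite{J}, Calabi \cite{C} and Pogorelov \cite{P}, and for $k=2$, by Chang and Yuan \cite{CY}. For $k=2$, Shankar and Yuan \cite{SY} showed that semiconvexity suffices. Recent preprints obtain the same conclusion for convex solutions when $3\leq k\leq n-1$ \cite{ZZ}, and for solutions with a quadratic lower growth bound \cite{HJ,BW}.

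For $n=3$, elliptic solutions of $\sigma_2(D^2u)=1$ are the solutions of the special Lagrangian equation with critical phase $\pi/2$. Corollary \ref{cor} thus shows that Yuan's Bernstein theorem for supercritical phases \cite{Y} is sharp in that dimension. Li \cite{L} has recently constructed critical phase examples for all $n\geq4$ by different methods.

The solutions used below are Warren's, as is the idea of summing principal minors. What changes is the argument. Warren rotates coordinates, evaluates and counts three classes of minors, and finds the dimension in which two binomial coefficients cancel. He then obtains ellipticity from the signs of the eigenvalues and a lemma on matrices with at most one negative eigenvalue. Here one determinant is evaluated. Its dependence on $x$ changes sign when a set of indices is replaced by its complement, so the cancellation needs no rotation, counting or binomial identity. Ellipticity follows by connectedness from a single point where the Hessian is diagonal, so the eigenvalue analysis and the lemma are not needed either.

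The closest later work is that of Tsai, Tsui and Wang \cite{TTW}. They reduce general Hessian equations to systems of ODEs for functions of the form $\frac12\sum p_j(t)x_j^2+r(t)$, using bordered determinants like the one below. They also use the standard device of identifying the branch of a solution at one point. We have not found the pairing of complementary minors in the literature.

We say nothing new about the range $k<n<2k-1$; see Remark \ref{rem}.

\section{Proof}

For $k=1$, take $u=\frac12x_1^2+e^{x_1}\cos x_2$. Now let $k\geq2$ and put $m=k-1$. Since $n\geq 2m+1$, we may write the points of $\R^n$ as $(x,t,y)\in\R^{2m}\times\R\times\R^{n-2m-1}$. Let
\[
u(x,t,y)=\tfrac12e^t|x|^2+h(t),
\]
with $h$ to be chosen. This is not a polynomial, because $u_{x_1x_1}=e^t$.

Recall that $\sigma_k(D^2u)$ is the sum of the principal $k\times k$ minors of $D^2u$. A minor involving a $y$ variable is zero, and a minor involving only $x$ variables is $e^{kt}$. Every other minor involves $t$ and the variables $x_J=(x_j)_{j\in J}$, where $J$ consists of exactly half of the indices $1,\dots,2m$. Let $J^c$ be the other half. Clearing the bottom row with the rows above it, and using $|x|^2=|x_J|^2+|x_{J^c}|^2$, we find that this minor is
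\begin{equation}\label{minor}
\det\begin{pmatrix} e^tI_m & e^tx_J\\[2pt] e^tx_J^{T} & \frac12e^t|x|^2+h''\end{pmatrix}
=e^{mt}h''+\tfrac12e^{kt}\left(|x_{J^c}|^2-|x_J|^2\right).
\end{equation}
The last term changes sign when $J$ and $J^c$ are exchanged, so it disappears from the sum over $J$. Hence
\[
\sigma_k(D^2u)=a\,e^{mt}h''+b\,e^{kt},
\]
where $a>0$ is the number of sets $J$ and $b$ is the number of minors involving only $x$. The right side equals $1$ for
\[
h(t)=\frac1a\left(\frac{e^{-mt}}{m^2}-b\,e^t\right).
\]

The set $D^2u(\R^n)$ is connected and lies in $\{\sigma_k=1\}$, so ellipticity need only be checked at one point. Take $x=0$, and take $t$ so negative that $h''(t)>0$. There $D^2u$ is diagonal with nonnegative entries. Adding $sI$ with $s>0$ makes it positive definite and does not decrease $\sigma_k$, so it lies in $\Gamma_k^+$. This proves Theorem \ref{thm}, and Corollary \ref{cor} is the case $k=2$. \qed

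\begin{example}
The constants are $a=\binom{2k-2}{k-1}$ and $b=\binom{2k-2}{k}$. For $k=2$ on $\R^3$ and for $k=3$ on $\R^5$, the solutions are
\[
\tfrac12\left(|x|^2-1\right)e^t+\tfrac12e^{-t}
\qquad\text{and}\qquad
\left(\tfrac12|x|^2-\tfrac23\right)e^t+\tfrac1{24}e^{-2t}.
\]
Replacing $t$ by $t+\log2$ in the first gives the example displayed in \cite{W}.
\end{example}

\begin{remark}\label{rem}
The same determinant explains the number $2k-1$. Suppose instead that $x\in\R^d$ with $d\geq k-1$. Each index lies in a fraction $(k-1)/d$ of the sets $J$ of size $k-1$, so the minors involving $t$ and $x_J$ have average
\[
e^{(k-1)t}h''+\left(\frac12-\frac{k-1}{d}\right)e^{kt}|x|^2.
\]
Thus $\frac12e^t|x|^2+h(t)$ can solve (\ref{main}) only if $J$ is half of the indices, that is, $d=2k-2$.
\end{remark}

\end{document}
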